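\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\call}{\op{call}}
\newcommand{\ret}{\op{ret}}
\newcommand{\QM}{\mathcal{Q}}

\begin{document}

\title{Undecidability of Linearizability under Total Store Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the verification of concurrent objects under total store order (TSO), the memory model of x86 processors.
For finite-state programs with a fixed number of threads, reachability under TSO is decidable, and so is linearizability in the absence of store buffers.
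We show that linearizability under TSO is undecidable, a problem left open by the work of Wang, Lv and Wu.
This holds for two threads, loop-free methods and the specification of a one-bit register.
We also obtain a matching positive result, which extends to MSO by reading histories as step sequences of interval pomsets.
If each thread buffers stores to at most one variable that other threads modify, then linearizability and all MSO properties of histories are decidable.
Two such variables suffice for undecidability.
\end{abstract}

\section{Introduction}

Automatic verification of concurrent objects rests on a link between partial orders and automata: correctness is a property of overlapping operations, whereas algorithms work on words.
The standard correctness condition is \emph{linearizability} \cite{HW90}, which asks that every operation appear to take effect at one instant between its call and its return.
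Alur, McMillan and Peled \cite{AMP00} proved that it is decidable for finite-state implementations with a fixed number of threads.
The problem is EXPSPACE-complete \cite{Hamza19}, and it becomes undecidable when the number of threads is unbounded \cite{BEEH13}.

These results assume that a store reaches memory at once.
Under \emph{total store order} (\emph{TSO}) \cite{SSOZM10}, it first waits in an unbounded FIFO buffer of its thread.
Finite-state programs then have infinitely many configurations, but reachability remains decidable by a theorem of Atig, Bouajjani, Burckhardt and Musuvathi \cite{ABBM10}.
It is natural to ask whether linearizability does too.

The closest answers are due to Wang, Lv and Wu.
They showed in \cite{WLW18} that \emph{TSO-to-TSO} linearizability \cite{BGMY12} is undecidable.
In that variant the specification is itself a program with store buffers, and the proof reduces from trace inclusion between two lossy channel systems, so it does not apply to finite-state specifications.
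The \emph{TSO-to-SC} variant \cite{GMY12} uses specifications without buffers and contains ordinary linearizability as a special case.
For it they proved decidability when the length of histories is bounded \cite{WLW16}.
To the best of our knowledge, the unbounded problem has remained open.
We settle it here.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[x=1.1cm,y=.8cm,font=\small]
\foreach \a/\b/\l in {0/2/{$r_1$: read $1$},2.4/5/{$r_2$: read $0$},5.4/8/{$r_3$: read $1$},8.4/10.1/{$r_4$: read $0$}}
  \filldraw[fill=blue!12] (\a,1.1) rectangle (\b,1.8) node[midway] {\l};
\foreach \a/\b/\l in {1/3.4/{$w_1$: write $1$},4/6.4/{$w_2$: write $0$},7/10.5/{$w_3$: write $1$}}
  \filldraw[fill=green!18] (\a,0) rectangle (\b,.7) node[midway] {\l};
\foreach \x in {3.7,6.7} {
  \draw[dashed] (\x,-.3) -- (\x,1.1);
  \draw[dashed] (\x,1.8) -- (\x,2.2);}
\end{tikzpicture}
\caption{The history $h_3$ of a one-bit register with initial value $0$.
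Dashed lines indicate interfaces, each consisting of one read in progress.}
\label{fi:chain}
\end{figure}

For MSO properties we use a theorem of Amrane, Bazille, Clement, Fahrenberg, Fortin and Ziemia\'nski \cite{ABCFFZ25}.
They represent interval pomsets with interfaces by \emph{step sequences}, that is, by words of starters and terminators, and they transfer monadic second-order logic (MSO) between the two representations when the width is bounded.
Histories of concurrent objects are interval orders (see for example \cite{BEEH15}), and their width is at most the number of threads.
An MSO property may therefore be checked, like linearizability, by a finite \emph{observer} which reads calls and returns and keeps some information about the current interface.
Unlike a thread, this observer never waits for a store buffer.
The question becomes how much such an observer adds to TSO.

Figure~\ref{fi:chain} shows that even the observer of a one-bit register adds a great deal.
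The reader sees four changes of value although there are three writes, so the history is not linearizable.
Histories of this shape may be extended by gluing in further copies of the middle piece.
They become linearizable as soon as the reader skips one write, because from then on it may be regarded as lagging behind the writer.
A violation thus certifies that the reader has missed nothing, however long the history is.
We use this to build a perfect FIFO channel and obtain our first result (Theorem~\ref{th:main}):
\emph{linearizability under TSO is undecidable for two threads implementing a one-bit register with loop-free methods}.
The same proof covers every condition between linearizability and sequential consistency.

Call a variable \emph{contested} for a thread if that thread stores to it through its buffer and another thread modifies it.
The reduction uses two contested variables.
Our second result (Theorem~\ref{th:dec}) shows that this is optimal:
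\emph{with at most one contested variable per thread, linearizability and all MSO properties of histories are decidable}, for any number of threads.

Several ingredients have precedents.
Store buffers are used as lossy channels in \cite{ABBM10,WLW18}, and perfect channels are simulated in two-player games over TSO in \cite{SS23}.
The last two reads in Figure~\ref{fi:chain} form a new/old inversion in the sense of Lamport \cite{Lamport86}.
Our order on buffers is a two-level version of the priority embedding of \cite{HSS14}, and the final search for a regular invariant follows Pachl \cite{Pachl87}.

We proceed in four steps.
Section~\ref{se:hist} relates histories to pomsets and step sequences, and Section~\ref{se:tso} defines libraries and their TSO semantics.
Undecidability is proved in Section~\ref{se:undec} and decidability in Section~\ref{se:dec}.

\section{Histories as Pomsets with Interfaces}
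\label{se:hist}

This section recalls histories and shows that the properties which interest us are recognised by finite automata.
We fix threads $1,\dots,n$, a finite set $M$ of \emph{invocations} (methods together with their arguments) and a finite set $R$ of \emph{results}.

\subsection{Histories and step sequences}

\begin{definition}
A \emph{history} is a finite word over the letters $\call_t(m)$ and $\ret_t(r)$, where $t$ is a thread, $m\in M$ and $r\in R$, in which the letters of each thread alternate, beginning with a call.
An \emph{operation} is a call together with the next return of the same thread.
It is \emph{pending} if there is no such return.
We write $x<y$ if the operation $x$ returns before the operation $y$ is called.
\end{definition}

An \emph{ipomset} \cite{ABCFFZ25} is a finite set of labelled events with a precedence order, an acyclic event order which arranges concurrent events, and two distinguished subsets.
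These are the source interface, whose events are active at the beginning, and the target interface, whose events are still active at the end.
Ipomsets are \emph{glued} by identifying the targets of one with the sources of the next.
The \emph{width} of an ipomset is the largest size of an antichain.

A history $h$ determines an ipomset $P(h)$ of width at most $n$.
Its events are the operations, labelled $(t,m,r)$, or $(t,m,?)$ if they are pending.
Precedence is $<$, and concurrent events are arranged by thread number.
There are no sources, and the targets are the pending operations.

If we annotate each letter of $h$ with the list of labelled operations in progress, then a call becomes a \emph{starter}, which starts one event and lets the others continue, and a return becomes a \emph{terminator}.
The resulting word is a dense step sequence in the terminology of \cite{ABCFFZ25}, and its gluing is $P(h)$.

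\begin{example}
\label{ex:chain}
Let $N\ge1$.
Let $w_1,\dots,w_N$ be operations of one thread, where $w_k$ writes $k\bmod 2$, and let $r_1,\dots,r_{N+1}$ be reads of another thread, where $r_k$ returns $k\bmod 2$.
Writing $x^+$ for the call of $x$ and $x^-$ for its return, put
\[
h_N=r_1^+\cdot\prod_{k=1}^{N-1}\big(w_k^+\,r_k^-\,r_{k+1}^+\,w_k^-\big)\cdot w_N^+\,r_N^-\,r_{N+1}^+\,r_{N+1}^-\,w_N^- .
\]
The bracketed factors are glued along interfaces consisting of a single read, see Figure~\ref{fi:chain}.
\end{example}

MSO formulas over ipomsets quantify over events and sets of events, and have predicates for the labels, the two orders and the two interfaces.
We use the following result, combined here with the classical translation from MSO over words to automata.

\begin{theorem}[\cite{ABCFFZ25}]
\label{th:bet}
Given a finite alphabet, an MSO sentence $\varphi$ over ipomsets and a number $k$, one can construct a finite automaton over starters and terminators of width at most $k$ which accepts exactly the words whose gluing is defined and satisfies $\varphi$.
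Moreover, the language of a finite higher-dimensional automaton is effectively MSO-definable.
\end{theorem}

\begin{lemma}
\label{le:mso}
For every MSO sentence $\varphi$, the set of histories $h$ with $P(h)\models\varphi$ is effectively regular.
\end{lemma}

\begin{proof}
Take the automaton of Theorem~\ref{th:bet} for $k=n$, and first feed it the empty ipomset, which is neutral for gluing.
While reading $h$, keep the list of labelled operations in progress, guessing at each call the future result or the symbol $?$.
This list determines the starter or terminator to be fed to the automaton.
Check at each return that the guess was the result actually returned, and check at the end that all operations in progress carry $?$.
\end{proof}

\subsection{Linearizability}

A \emph{specification} is a finite automaton over $M\times R$.
The \emph{one-bit register} has states $0$ and $1$, both accepting, and starts in $0$.
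The letter $(\op{write}(v),\op{ok})$ leads from either state to $v$, and $(\op{read},v)$ loops on $v$.

\begin{definition}
A \emph{completion} of a history discards some of its pending operations and assigns results to the others.
The history is \emph{linearizable} if the operations of some completion can be listed, in an order extending $<$, so as to form a word accepted by the specification.
It is \emph{sequentially consistent} if the same holds for an order which is only required to extend $<$ within each thread.
\end{definition}

Linearizability thus asks for a refinement of the completed pomset into a word.
The next lemma, which is classical \cite{HW90,AMP00}, describes such refinements on the step sequence.
A \emph{marking} of a history inserts, for each operation of a completion, one mark after its call and before its return, if there is one.
The marking is \emph{legal} if the operations, listed in the order of their marks, form an accepted word.

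\begin{lemma}
\label{le:mark}
A history is linearizable if and only if it has a legal marking.
The set of linearizable histories is effectively regular.
\end{lemma}

\begin{proof}
The order of the marks always extends $<$.
Conversely, let $x_1,x_2,\dots$ be a list extending $<$.
Put the mark of $x_i$ immediately after the call of $x_i$ or the mark of $x_{i-1}$, whichever is later.
It precedes the return of $x_i$, for otherwise some $x_j$ with $j<i$ would be called after that return.

An automaton can guess the marks.
It stores a state of the specification and, for each operation in progress, its invocation, whether it has been marked, and if so with which result.
\end{proof}

\section{Libraries under Total Store Order}
\label{se:tso}

We now introduce the programs whose histories we want to check.
They use finitely many shared variables, each with a finite domain and an initial value.

\begin{definition}
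A \emph{library} consists of one finite transition system for each thread.
Its states are \emph{idle} or \emph{busy}, and its initial state is idle.
Transitions from idle to busy states are labelled $\call(m)$, and transitions from busy to idle states are labelled $\ret(r)$.
All other transitions connect busy states and are labelled
\[
\op{load}(x,v),\qquad \op{store}(x,v)\qquad\text{or}\qquad \op{rmw}(x,v,v').
\]
The library is \emph{uniform} if all threads have the same transition system, with a single idle state in which every invocation is possible.
It is \emph{loop-free} if no cycle consists of busy states only.
\end{definition}

In a uniform library, methods have no access to thread identifiers and keep no local state between calls.

A \emph{configuration} consists of a state for each thread, a memory assigning a value to each variable, and for each thread a \emph{buffer}, which is a finite sequence of pairs $(x,v)$.
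Buffers are initially empty.
A \emph{step} of thread $t$ is one of the following, where all but the last follow a transition of $t$.
\begin{itemize}
\item A call or a return changes only the state of $t$.
\item $\op{store}(x,v)$ appends $(x,v)$ to the buffer of $t$.
\item $\op{load}(x,v)$ requires $v$ to be the value of the newest entry for $x$ in the buffer of $t$, or the value of $x$ in memory if there is no such entry.
\item $\op{rmw}(x,v,v')$ requires the buffer of $t$ to be empty and $x$ to have value $v$ in memory, and replaces that value by $v'$.
\item A \emph{flush} removes the oldest entry $(x,v)$ of the buffer of $t$ and sets $x$ to $v$ in memory.
\end{itemize}
The history of a finite run from the initial configuration is its sequence of calls and returns.
A library is \emph{linearizable} if all of its histories are.

Read-modify-write transitions express the usual atomic instructions.
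The instruction $\op{cas}(x,v,v')$ replaces $v$ by $v'$ and succeeds if $x$ has value $v$; otherwise it changes nothing and fails.
The instruction $\op{exchange}(x,v)$ sets $x$ to $v$ whatever its value.
A fence is an $\op{rmw}$ which changes nothing.

\begin{definition}
A variable $x$ is \emph{contested} for thread $t$ if $t$ has a $\op{store}$ transition on $x$, and some other thread has a $\op{store}$ transition on $x$ or a transition $\op{rmw}(x,v,v')$ with $v\ne v'$.
The remaining variables on which $t$ has a $\op{store}$ transition are \emph{private} to $t$.
\end{definition}

Private variables may be read by all threads.
Variables which are modified only by $\op{rmw}$ transitions are neither private nor contested.

\begin{example}
In Peterson's algorithm, the flag of each thread is private and the turn variable is contested.
A test-and-set lock which is released by a plain store has one contested variable.
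\end{example}

\section{Undecidability for a One-Bit Register}
\label{se:undec}

We reduce from the halting problem for machines with one perfect queue.
A \emph{queue machine} $\QM$ has a finite set of states containing distinct states $q_0$ and $q_f$, a finite nonempty alphabet $\Gamma$, and transitions $(q,u,a,q')$ with $u\in\Gamma\cup\{\varepsilon\}$ and $a\in\Gamma$.
Such a transition removes $u$ from the head of the queue and then appends $a$.
The machine \emph{halts} if it can reach $q_f$ from $q_0$ and the empty queue.
Equivalently, there are transitions $(q_{k-1},u_k,a_k,q_k)$ for $k=1,\dots,N$, with $q_N=q_f$, such that
\begin{equation}
\label{eq:prefix}
u_1\cdots u_k\ \text{ is a prefix of }\ a_1\cdots a_{k-1}\qquad\text{for all }k\le N.
\end{equation}

Halting is $\Sigma^0_1$-complete for ordinary machines with one queue, whose transitions either append or remove a letter, since they simulate Turing machines (see \cite{BZ83}).
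Our format is no restriction: let every removing transition append a new letter $\#$, and add a loop $(q,\#,\#,q)$ to every state.

The following three subsections prove this theorem.

\begin{theorem}
\label{th:main}
From a queue machine $\QM$ one can construct a uniform loop-free library $L_\QM$ for two threads, with two contested variables, such that the following holds for the one-bit register.
\begin{enumerate}
\item If $\QM$ halts, then some history of $L_\QM$ is not sequentially consistent.
\item If $\QM$ does not halt, then $L_\QM$ is linearizable.
\end{enumerate}
\end{theorem}

\subsection{From queue machines to libraries}

The library has four variables.
Two of them, $z_0$ and $z_1$, range over $\Gamma\cup\{\bot\}$ and are initially $\bot$.
The flag $f$ is initially $0$.
The variable $c$ holds a record
\[
(\mathit{bit},\mathit{phase},\mathit{state},\mathit{side},\mathit{msg}),
\]
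where $\mathit{bit},\mathit{side}\in\{0,1\}$, $\mathit{phase}\in\{\op{init},\op{open},\op{closed},\op{dead}\}$, $\mathit{state}$ is a state of $\QM$, and $\mathit{msg}\in\Gamma$.
Its initial value is $(0,\op{init},q_0,1,a_0)$ for some fixed $a_0\in\Gamma$.
The methods are given in Figure~\ref{fi:code}.
Their local variables have finite domains and are discarded on return.

\begin{figure}[tbp]
\centering
\begin{tabular}{@{}rl@{}}
\multicolumn{2}{@{}l}{$\op{write}(v)$:}\\
W1 & $s:=\op{load}(c)$\\
W2 & if $s.\mathit{phase}\notin\{\op{init},\op{closed}\}$, or $s.\mathit{bit}=v$, or no transition leaves $s.\mathit{state}$, go to W8\\
W3 & choose a transition $(s.\mathit{state},u,a,q)$ of $\QM$\\
W4 & if $u\ne\varepsilon$:\quad if $\op{cas}(z_{s.\mathit{side}},u,\bot)$ fails, go to W8;\\
   & \phantom{if $u\ne\varepsilon$:}\quad if $\op{load}(z_{1-s.\mathit{side}})\ne\bot$, go to W8\\
W5 & $s':=(v,\ \op{open},\ q,\ (s.\mathit{side}+|u|)\bmod 2,\ a)$\\
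W6 & if $\op{cas}(c,s,s')$ fails, go to W8\\
W7 & $\op{cas}(c,\ s',\ s'\text{ with phase }\op{closed})$;\quad return $\op{ok}$\\
W8 & $\op{exchange}(c,(v,\op{dead},q_0,0,a_0))$;\quad return $\op{ok}$\\[2ex]
\multicolumn{2}{@{}l}{$\op{read}$:}\\
R1 & $s:=\op{load}(c)$\\
R2 & $s':=\op{load}(c)$\\
R3 & if $s.\mathit{phase}\in\{\op{init},\op{open}\}$, $s'.\mathit{phase}=\op{open}$ and $s.\mathit{bit}\ne s'.\mathit{bit}$:\\
   & \qquad $\op{store}(z_{s'.\mathit{bit}},s'.\mathit{msg})$;\quad return $s'.\mathit{bit}$\\
R4 & if $\op{cas}(f,0,1)$ succeeds, $s'.\mathit{phase}=\op{open}$ and $s'.\mathit{state}=q_f$:\quad return $1-s'.\mathit{bit}$\\
R5 & return $s'.\mathit{bit}$
\end{tabular}
\caption{The library $L_\QM$. In R4 the $\op{cas}$ is always executed.}
\label{fi:code}
\end{figure}

Each write tries to execute one transition of $\QM$ and publishes the letter to be appended.
A read copies this letter into its own store buffer, which serves as the queue.
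A later write collects the letter from memory in W4.

The only $\op{store}$ is in R3, so only $z_0$ and $z_1$ are contested, and loads of $c$ always read from memory.
We use the following terms.
\begin{itemize}
\item The \emph{commit} of a write is its successful $\op{cas}$ in W6 or its exchange in W8.
A write commits at most once, and it has committed when it returns.
\item The \emph{sample} of a read is its load in R2.
\item A read is a \emph{relay} if it passes the test in R3, and it is \emph{faulty} if it passes the test in R4.
\end{itemize}
Since $f$ is never reset, a run contains at most one faulty read.

We will place marks between the steps of a run.
Erasing all steps other than calls and returns then gives a marking of its history.

\begin{lemma}
\label{le:natural}
If no faulty read returns in a run, then the history of the run is linearizable.
\end{lemma}

\begin{proof}
The commit of $\op{write}(v)$ sets $c.\mathit{bit}$ to $v$, and no other step changes $c.\mathit{bit}$.
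A read which is not faulty returns the value of $c.\mathit{bit}$ at its sample.
So it suffices to discard pending reads and uncommitted writes, and to mark the remaining operations at their commits and samples.
\end{proof}

\subsection{From computations to violations}

\begin{lemma}
\label{le:complete}
If $\QM$ halts in $N$ steps, then $h_N$ is a history of $L_\QM$, and $h_N$ is not sequentially consistent.
\end{lemma}

\begin{proof}
Take transitions $(q_{k-1},u_k,a_k,q_k)$ satisfying \eqref{eq:prefix}.
One thread executes all reads and the other all writes.
First $r_1$ is called and executes R1.
Then the following happens for $k=1,\dots,N$.
\begin{enumerate}
\item The write $w_k=\op{write}(k\bmod 2)$ is called and chooses the $k$-th transition.
If $u_k\ne\varepsilon$, exactly one entry of the reader's buffer is flushed and $w_k$ executes W4.
Then $w_k$ commits in W6.
\item The read $r_k$ takes its sample, passes R3, stores $a_k$ to $z_{k\bmod 2}$, and returns $k\bmod 2$.
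\item The read $r_{k+1}$ is called and executes R1.
\item If $k<N$, then $w_k$ executes W7 and returns.
\end{enumerate}
To see that W4 succeeds, let $u_k$ be the $\ell$-th nonempty word among $u_1,u_2,\dots$.
By \eqref{eq:prefix} we have $\ell<k$ and $u_k=a_\ell$.
The flushed entry is therefore $(z_{\ell\bmod 2},u_k)$.
Both $z_0$ and $z_1$ were $\bot$ before the flush, and $s.\mathit{side}=\ell\bmod 2$, so both tests succeed and both variables are $\bot$ again.

Finally $r_{N+1}$ takes its sample.
Its two loads return the same record, which has phase $\op{open}$ and state $q_f$.
It fails R3, waits for its buffer to be flushed, passes R4 and returns $(N+1)\bmod 2$.
Then $w_N$ finishes.
The history of this run is $h_N$.

In $h_N$, one thread reads the $N+1$ values $1,0,1,\dots$, and the initial value is $0$.
A list accepted by the register which keeps these reads in order must contain a write before the first of them and between any two consecutive ones.
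But there are only $N$ writes.
\end{proof}

\subsection{From violations to computations}

Fix a run of $L_\QM$ whose history is not linearizable.
We have to show that $\QM$ halts.
By Lemma~\ref{le:natural} the run contains a faulty read $F$ which returns.
Let $\tau$ be the moment of its sample.
At that moment $c$ has phase $\op{open}$ and state $q_f$.

\begin{lemma}
\label{le:rounds}
Let $w_1,\dots,w_N$ be the writes which commit before $\tau$, in the order of their commits.
\begin{enumerate}
\item We have $N\ge1$, and $w_k$ commits in W6 and writes $k\bmod 2$.
\item For $k<N$, the write $w_k$ executes W7 successfully before $w_{k+1}$ commits.
The write $w_N$ has not executed W7 at $\tau$.
\item Every operation called before $\tau$, other than $F$ and $w_1,\dots,w_N$, is a relay which returns before $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
No $\op{cas}$ on $c$ expects the phase $\op{dead}$, so a dead record stays dead.
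Hence W8 is not executed before $\tau$, and until then $c$ changes only in W6 and W7.
A commit in W6 needs the phase $\op{init}$ or $\op{closed}$, flips the bit, and sets the phase to $\op{open}$.
By induction, when $w_k$ commits, all of $w_1,\dots,w_{k-1}$ have executed W7.
The next change of $c$ can then only be the $\op{cas}$ of $w_k$ in W7, which succeeds when it is executed.
As the phase is $\op{open}$ at $\tau$, the first two claims follow.

At $\tau$ the two threads are busy with $F$ and $w_N$, so every other operation called before $\tau$ has returned.
If it is a write, then it has committed.
If it is a read but not a relay, then it has executed the $\op{cas}$ in R4 and left $f=1$.
This is impossible, because the $\op{cas}$ of $F$ succeeds after $\tau$.
\end{proof}

Let \emph{round} $0$ be the period before the commit of $w_1$.
For $1\le k<N$, let round $k$ be the period from the commit of $w_k$ to its step W7.
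Round $N$ begins with the commit of $w_N$ and ends immediately after $\tau$.
For $k\ge1$, the write $w_k$ is in progress throughout round $k$.
Up to $\tau$, the phase is $\op{closed}$ outside the rounds, and $c.\mathit{bit}=k\bmod 2$ during round $k$.

A relay called before $\tau$ therefore executes R1 in some round $\alpha$ and R2 in some round $\beta>\alpha$, where $\beta-\alpha$ is odd.
It returns $\beta\bmod 2$.
We call $(\alpha,\beta)$ its \emph{type}.
The next lemma is the heart of the proof: it says that no piece of the gluing in Figure~\ref{fi:chain} can be missing.

\begin{lemma}
\label{le:tight}
For every $k\in\{1,\dots,N\}$ there is a relay $r_k$ of type $(k-1,k)$.
\end{lemma}

\begin{proof}
Suppose there is none for some $k$.
We construct a legal marking, contradicting Lemma~\ref{le:mark}.
Mark $w_i$ at the beginning of round $i$ if $i<k$, and at the end of round $i$ if $i\ge k$.
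These marks are in the order $w_1,\dots,w_N$.
During round $i$, the value of the register according to the marking is
\[
i\bmod 2\quad\text{if } i<k,\qquad\qquad (i-1)\bmod 2\quad\text{if } i\ge k.
\]
Consider a relay of type $(\alpha,\beta)$.
Since $(\alpha,\beta)\ne(k-1,k)$, one of the following cases applies.
\begin{itemize}
\item $\beta=\alpha+1<k$.
Mark the relay at its sample, where the value is $\beta\bmod 2$.
\item $\beta=\alpha+1$ and $\alpha\ge k$.
Mark it at its load in R1, where the value is $(\alpha-1)\bmod 2=\beta\bmod 2$.
\item $\beta\ge\alpha+3$.
Then round $\alpha+1$ lies between its two loads.
Mark it immediately after the mark of $w_{\alpha+1}$, where the value is $(\alpha+1)\bmod 2=\beta\bmod 2$.
\end{itemize}
Mark $F$ at $\tau$.
As $N\ge k$, the value there is $(N-1)\bmod 2$, which is what $F$ returns.

By Lemma~\ref{le:rounds} we have now marked all operations called before $\tau$.
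The last of these marks is that of $w_N$, immediately after $\tau$, and it leaves the register with the value $N\bmod 2=c.\mathit{bit}$.
No operation called after $\tau$ is faulty, so the marking can be continued as in the proof of Lemma~\ref{le:natural}.
\end{proof}

Although both threads run the same code, this forces them to keep fixed roles.

\begin{lemma}
\label{le:roles}
Before $\tau$, one thread calls exactly $w_1,\dots,w_N$, and the other calls exactly $r_1,\dots,r_N,F$, in these orders.
\end{lemma}

\begin{proof}
Put $r_{N+1}=F$.
For $1\le k\le N$, both $r_k$ and $r_{k+1}$ take a step during round $k$, while $w_k$ is in progress.
Neither belongs to the thread of $w_k$.
There are only two threads, so all $r_k$ belong to one thread and all $w_k$ to the other.
Their orders are those of their samples and commits.

Let $r$ be any relay called before $\tau$, and let $(\alpha,\beta)$ be its type.
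It overlaps $w_\beta$, so it belongs to the thread of $r_\beta$.
Both $r$ and $r_\beta$ are in progress at the commit of $w_\beta$, hence $r=r_\beta$.
By Lemma~\ref{le:rounds} there are no other operations.
\end{proof}

The $\op{cas}$ of $w_k$ in W6 succeeds, so the record $s$ of $w_k$ is the one left by $w_{k-1}$, or the initial record if $k=1$.
The transitions chosen by $w_1,\dots,w_N$ thus have the form $(q_{k-1},u_k,a_k,q_k)$, starting from $q_0$, and $q_N=q_f$.

\begin{lemma}
\label{le:fifo}
These transitions satisfy \eqref{eq:prefix}.
\end{lemma}

\begin{proof}
We consider only steps before $\tau$, and we read the indices of $z$ modulo $2$.
By Lemma~\ref{le:roles} the writer executes no $\op{store}$, so its loads read from memory.
The reader's stores are $(z_1,a_1),(z_2,a_2),\dots,(z_N,a_N)$, and they are flushed in this order.

Call an execution of W4 with $u\ne\varepsilon$ a \emph{reception}.
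All receptions pass both tests, since no write reaches W8.
The $\ell$-th reception has $s.\mathit{side}=\ell\bmod 2$, so it resets $z_\ell$ and then loads $z_{\ell+1}$.
Apart from flushes and these resets, nothing changes $z_0$ or $z_1$.

We claim that at the end of the $\ell$-th reception, exactly $\ell$ stores have been flushed and $z_0=z_1=\bot$ in memory.
For $\ell=0$ we understand this as a statement about the initial configuration, where it holds.
Assume it for $\ell-1$.
The $\op{cas}$ of the $\ell$-th reception finds a letter in $z_\ell$, so the $\ell$-th store has been flushed before it.
The subsequent load finds $z_{\ell+1}=\bot$, and $z_{\ell+1}$ has not been reset since the end of reception $\ell-1$.
So no later store has been flushed yet.
This proves the claim, and it shows that the letter found by the $\op{cas}$ is $a_\ell$.

Suppose that the $\ell$-th reception belongs to $w_k$, so that $u_k=a_\ell$.
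The $\ell$-th store is issued after the commit of $w_\ell$ and flushed before the commit of $w_k$.
Hence $\ell<k$, and \eqref{eq:prefix} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion is Lemma~\ref{le:complete}.
If $L_\QM$ is not linearizable, then $\QM$ halts by Lemma~\ref{le:fifo}, which is the second assertion.
\end{proof}

\subsection{Consequences}

\begin{corollary}
\label{co:undec}
Linearizability under TSO is $\Pi^0_1$-complete, already for two threads and the one-bit register.
Every correctness condition for this register which follows from linearizability and implies sequential consistency is undecidable under TSO.
\end{corollary}

\begin{proof}
Both lower bounds follow from Theorem~\ref{th:main}.
For the upper bound, enumerate the finite runs and test their histories using Lemma~\ref{le:mark}.
\end{proof}

\begin{remark}
The exchange in W8 can be replaced by a store followed by a fence.
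This does not change the set of histories, since the flush of the store then plays the part of the exchange.
Corollary~\ref{co:undec} therefore holds with loads, stores and $\op{cas}$ as the only instructions.
It also applies to TSO-to-SC linearizability, taking the atomic register as the abstract library.
\end{remark}

The proof uses very little about registers.
Consider an object given by a deterministic, possibly infinite, automaton with all states accepting, in which the state and the invocation determine the result.
Say that it has a \emph{toggle} if there are states $\sigma_0,\sigma_1$, with $\sigma_0$ initial, and distinct invocations $m_0,m_1,m$ with the following properties.
The invocation $m_v$ leads from $\sigma_{1-v}$ to $\sigma_v$, and $m$ leaves both states unchanged and returns different results in them.
Sets, counters with increment, decrement and read, and queues or stacks with an emptiness test all have toggles.

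\begin{corollary}
For every object with a toggle, linearizability under TSO is undecidable for two threads.
\end{corollary}

\begin{proof}
Rename $\op{write}(v)$ to $m_v$ and $\op{read}$ to $m$, and adapt the results.
Let all other invocations, and all writes which reach W8, stay pending forever without taking further steps.
Commits now always alternate between $m_1$ and $m_0$, so the markings of Lemmas~\ref{le:natural} and~\ref{le:tight} are legal for the object.
The history $h_N$ is still not linearizable, since it needs $N+1$ changes of state.
The rest of the proof is unchanged.
\end{proof}

\section{Decidability for One Contested Variable}
\label{se:dec}

In Lemma~\ref{le:fifo}, the writer could detect every single flush because the reader alternated between two variables which the writer was able to reset.
We now show that nothing of the kind is possible with one such variable.

\begin{theorem}
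\label{th:dec}
Given a library in which every thread has at most one contested variable, and a regular set $K$ of histories, it is decidable whether all histories of the library belong to $K$.
\end{theorem}

Fix such a library, and write $x_t$ for the contested variable of thread $t$ if there is one.
Fix also a complete deterministic automaton for $K$, the \emph{observer}.
We add its state to the configurations and update it at each call and return.
A configuration is \emph{bad} if this state is not accepting.
We have to decide whether a bad configuration is reachable.

\subsection{Snapshots}

We first change the representation of buffers.
Replace each entry in the buffer of $t$ by a pair $(\sigma,e)$.
Here $\sigma$ gives the values which the private variables of $t$ will have in memory just after the entry is flushed.
The component $e$ is the stored value if the entry concerns $x_t$, and a special symbol $*$ otherwise.
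The pair is \emph{light} if $e=*$ and \emph{heavy} otherwise.

The snapshot $\sigma$ is determined when the store is issued, because no other thread changes the private variables of $t$, and $t$ executes $\op{rmw}$ only with an empty buffer.
The steps of $t$ can therefore be expressed as follows.
\begin{itemize}
\item The \emph{view} of $t$ takes the private variables from the newest entry and $x_t$ from the newest heavy entry.
It uses memory when there is no such entry, and for all other variables.
\item A load reads from the view.
\item A store of $v$ to a private variable appends $(\sigma,*)$, where $\sigma$ is the private part of the view updated with $v$.
A store of $v$ to $x_t$ appends $(\sigma,v)$, where $\sigma$ is the private part of the view.
\item A flush of $(\sigma,e)$ sets the private variables to $\sigma$ in memory, and sets $x_t$ to $e$ if the entry is heavy.
\end{itemize}
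The other steps are as before.
This system has the same runs from the initial configuration as the original one, up to the representation of buffers.
From now on we use it, and we allow buffers to be arbitrary words over the finite set of entries.

\subsection{Ordering the buffers}

\begin{definition}
\label{de:order}
For buffers $b=\beta_1\cdots\beta_k$ and $b'$ of the same thread, write $b\preceq b'$ if $b'=b'_1\cdots b'_k$, where each block $b'_i$ ends with $\beta_i$ and consists of light entries whenever $\beta_i$ is light.
For configurations, write $C\preceq C'$ if they agree on thread states, memory and observer state, and their buffers are related by $\preceq$.
\end{definition}

In particular, the empty buffer is related only to itself.

\begin{lemma}
\label{le:wqo}
The relation $\preceq$ is a well-quasi-order on configurations.
\end{lemma}

\begin{proof}
Reflexivity is clear, and transitivity follows by concatenating blocks.
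Finite products of well-quasi-orders are well-quasi-orders, so it suffices to treat one buffer.

For a well-quasi-order $A$, let $A^\dagger$ be the set of words over $A$, ordered as follows.
The empty word is comparable only to itself, and $ya\le y'a'$ if $a\le a'$ and $y$ embeds into $y'$ as a letterwise dominated subword.
By Higman's lemma \cite{Higman52}, $A^\dagger$ is a well-quasi-order.

Let $\Lambda$ and $H$ be the finite sets of light and heavy entries, ordered by equality.
Every buffer factors uniquely as $\lambda_0(\eta_1\lambda_1)\cdots(\eta_k\lambda_k)$ with $\eta_i\in H$ and $\lambda_i\in\Lambda^*$.
It may thus be seen as an element of the well-quasi-order $\Lambda^\dagger\times(H\times\Lambda^\dagger)^\dagger$.
We check that $b\le b'$ in this order implies $b\preceq b'$.

Each $\lambda_i$ is matched with a light word $\lambda'$ satisfying $\lambda_i\le\lambda'$ in $\Lambda^\dagger$.
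Cutting $\lambda'$ after each matched letter gives light blocks as required.
Each $\eta_i$ is matched with an equal entry of $b'$.
Its block consists of that entry together with the unmatched bracketed factors directly before it.
No factor is left over at the end, because last factors are matched with each other.
\end{proof}

\begin{lemma}
\label{le:sim}
If $C\preceq C'$ and $C$ has a step to $D$, then $C'$ has a run to some $D'$ with $D\preceq D'$.
\end{lemma}

\begin{proof}
If $b\preceq b'$, then either both buffers are empty or they have the same newest entry.
Likewise, either neither has a heavy entry or they have the same newest heavy entry.
So every thread has the same view in $C$ and $C'$, and its buffer is empty in one if and only if it is empty in the other.
Any step other than a flush can therefore be copied.
A store appends the same entry to both buffers, which preserves $\preceq$.

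If the step flushes $\beta_1$, then flush the whole block $b'_1$ in $C'$.
In both cases the private variables end with the snapshot of $\beta_1$.
If $\beta_1$ is heavy, then $x_t$ ends with its value in both cases.
If it is light, then the block is light and $x_t$ is unchanged in both cases.
Flushes do not move the observer.
\end{proof}

\subsection{A decision procedure}

\begin{proof}[Proof of Theorem~\ref{th:dec}]
Call a set of configurations \emph{recognisable} if it is a finite union of sets $\{\gamma\}\times B_1\times\dots\times B_n$, where $\gamma$ fixes everything but the buffers and each $B_t$ is a regular set of words.
Inclusion between such sets is decidable.
The set of successors of a recognisable set is effectively recognisable.
Indeed, a step inspects one buffer through a finite partition into regular sets (emptiness, oldest entry, newest entry and newest heavy entry).
It then leaves that buffer alone, appends an entry, or removes the oldest entry.

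Let $U$ be the set of configurations from which a bad one is reachable.
By Lemma~\ref{le:sim} it is upward closed, so by Lemma~\ref{le:wqo} it is the upward closure of a finite set.
The upward closure of a buffer $\beta_1\cdots\beta_k$ is the concatenation of the regular sets $\Lambda^*\beta_i$ for light $\beta_i$ and $(\Lambda\cup H)^*\beta_i$ for heavy $\beta_i$.
Hence $U$ and its complement are recognisable.

Now run two searches in parallel.
The first looks for a run from the initial configuration to a bad one.
The second enumerates recognisable sets, looking for one which contains the initial configuration, contains its own successors, and contains no bad configuration.
At most one search can succeed.
If the first does not, then the complement of $U$ is a set as required by the second.
\end{proof}

Together with Lemmas~\ref{le:mso} and~\ref{le:mark} and Theorem~\ref{th:bet}, this gives the following.

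\begin{corollary}
\label{co:dec}
For libraries with at most one contested variable per thread, it is decidable under TSO
\begin{enumerate}
\item whether the library is linearizable with respect to a given specification;
\item whether $P(h)$ satisfies a given MSO sentence for all histories $h$; and
\item whether $P(h)$ is accepted by a given finite higher-dimensional automaton for some history $h$.
\end{enumerate}
\end{corollary}

Under \emph{partial store order} (\emph{PSO}), each thread has a separate FIFO buffer for each variable, and $\op{rmw}$ waits for all buffers of the thread.
We consider this model without additional store-store barriers.
Although it allows more reorderings than TSO, it is easier to verify.

\begin{corollary}
Under PSO, the three problems of Corollary~\ref{co:dec} are decidable for all libraries.
\end{corollary}

\begin{proof}
Each buffer concerns a single variable.
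Use no snapshots and declare all entries heavy.
Lemmas~\ref{le:wqo} and~\ref{le:sim} and the proof of Theorem~\ref{th:dec} then apply, with one word for each pair of a thread and a variable.
\end{proof}

\section{Conclusion}

We have proved that linearizability of finite-state libraries under TSO is undecidable.
Two threads, two contested variables and a one-bit register are enough.
Neither of the first two numbers can be lowered, since one contested variable per thread gives decidability and a single thread has none.
Both results can be phrased in terms of reading a history with a finite observer.
On libraries with two contested variables, the observer of a register can certify that no message has been lost.
On libraries with one, it can be added to a well-structured system at no cost in decidability, and by \cite{ABCFFZ25} this extends to all MSO properties.

Some questions remain.
Our procedure comes without a complexity bound.
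The libraries $L_\QM$ inspect the values being written, so the proof says nothing about data-independent implementations.
It also needs an operation that only observes the object, and we do not know whether undecidability persists for queues and stacks which offer only insertion and removal.

\begin{thebibliography}{99}
\small

\bibitem{AMP00}
R.~Alur, K.~McMillan and D.~Peled.
Model-checking of correctness conditions for concurrent objects.
\emph{Information and Computation} 160, 2000.

\bibitem{ABCFFZ25}
A.~Amrane, H.~Bazille, E.~Clement, U.~Fahrenberg, M.~Fortin and K.~Ziemia\'nski.
B\"uchi-Elgot-Trakhtenbrot theorem for higher-dimensional automata.
arXiv preprint, May 2025.

\bibitem{ABBM10}
M.~F.~Atig, A.~Bouajjani, S.~Burckhardt and M.~Musuvathi.
On the verification problem for weak memory models.
In \emph{POPL}, 2010.

\bibitem{BEEH13}
A.~Bouajjani, M.~Emmi, C.~Enea and J.~Hamza.
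Verifying concurrent programs against sequential specifications.
In \emph{ESOP}, 2013.

\bibitem{BEEH15}
A.~Bouajjani, M.~Emmi, C.~Enea and J.~Hamza.
Tractable refinement checking for concurrent objects.
In \emph{POPL}, 2015.

\bibitem{BZ83}
D.~Brand and P.~Zafiropulo.
On communicating finite-state machines.
\emph{Journal of the ACM} 30(2), 1983.

\bibitem{BGMY12}
S.~Burckhardt, A.~Gotsman, M.~Musuvathi and H.~Yang.
Concurrent library correctness on the TSO memory model.
In \emph{ESOP}, 2012.

\bibitem{GMY12}
A.~Gotsman, M.~Musuvathi and H.~Yang.
Show no weakness: sequentially consistent specifications of TSO libraries.
In \emph{DISC}, 2012.

\bibitem{HSS14}
C.~Haase, S.~Schmitz and Ph.~Schnoebelen.
The power of priority channel systems.
\emph{Logical Methods in Computer Science} 10(4), 2014.

\bibitem{Hamza19}
J.~Hamza.
On the complexity of linearizability.
\emph{Computing} 101, 2019.

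\bibitem{HW90}
M.~Herlihy and J.~Wing.
Linearizability: a correctness condition for concurrent objects.
\emph{ACM Transactions on Programming Languages and Systems} 12(3), 1990.

\bibitem{Higman52}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proceedings of the London Mathematical Society} (3) 2, 1952.

\bibitem{Lamport86}
L.~Lamport.
On interprocess communication, parts I and II.
\emph{Distributed Computing} 1(2), 1986.

\bibitem{Pachl87}
J.~Pachl.
Protocol description and analysis based on a state transition model with channel expressions.
In \emph{Protocol Specification, Testing and Verification}, 1987.

\bibitem{SSOZM10}
P.~Sewell, S.~Sarkar, S.~Owens, F.~Zappa Nardelli and M.~O.~Myreen.
x86-TSO: a rigorous and usable programmer's model for x86 multiprocessors.
\emph{Communications of the ACM} 53(7), 2010.

\bibitem{SS23}
S.~Spengler and S.~Sil.
TSO games: on the decidability of safety games under the total store order semantics.
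In \emph{GandALF}, 2023.

\bibitem{WLW16}
C.~Wang, Y.~Lv and P.~Wu.
Bounded TSO-to-SC linearizability is decidable.
In \emph{SOFSEM}, 2016.

\bibitem{WLW18}
C.~Wang, Y.~Lv and P.~Wu.
TSO-to-TSO linearizability is undecidable.
\emph{Acta Informatica} 55, 2018. Preliminary version in \emph{ATVA}, 2015.

\end{thebibliography}

\end{document}
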